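# Sharp averaged heat kernel bounds and a law of the iterated logarithm for the uniform spanning tree in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove matching off-diagonal bounds for the averaged heat kernel of simple random walk on the uniform spanning tree of $\mathbb Z^d$, $d=2,3$. For $d=2$ this proves a conjecture of Barlow, Croydon and Kumagai. For $d=3$ it solves a problem of Angel, Croydon, Hernández-Torres and Shiraishi. We also prove a law of the iterated logarithm for the walk. The proofs combine the forcing of branches through chains of boxes with a mixing inequality for spanning trees, valid for all events, boundary conditions and scales.

## 1. Introduction

Let $d\in\{2,3\}$, and let $\mathcal U$ be the uniform spanning tree of $\mathbb Z^d$, with law $\mathbf P$ and expectation $\mathbf E$. Write $\gamma(x,y)$ for the path in $\mathcal U$ from $x$ to $y$, $d_{\mathcal U}(x,y)$ for its length, and $\mu(y)$ for the degree of $y$ in $\mathcal U$. With $|\cdot|$ the supremum norm, put
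$$B(x,r)=\{y:d_{\mathcal U}(x,y)\le r\},\qquad \Lambda(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}.$$

Given $\mathcal U$, let $X$ be simple random walk on $\mathcal U$, with law $P_x$ and expectation $E_x$ when started at $x$. Let $\mathbb P=\mathbf E P_0$ be the averaged law, with expectation $\mathbb E$. Set
$$p_n(x,y)=P_x(X_n=y)/\mu(y),\qquad \tilde p_n=\tfrac12(p_n+p_{n+1}).$$

Let $\beta$ be the growth exponent of loop-erased random walk. Thus $\beta=5/4$ for $d=2$, and $\beta\in(1,5/3]$ for $d=3$ (see [1]). Put
$$w=d+\beta,\qquad \Phi(R,n)=(R^w/n)^{1/(w-1)}.$$
Constants $a,c,C$ are positive, may change from line to line, and depend only on $d$ unless indicated.

### Previous results

For $d=2$, Barlow and Masson [4] found the on-diagonal behaviour. Barlow, Croydon and Kumagai [3, Theorem 1.4] proved, for $n\ge\|x\|_1\vee1$,
$$c\,n^{-8/13}e^{-C(|x|^{13/4}/n)^{4/9}}\le \mathbf E\tilde p_n(0,x)\le C\,n^{-8/13}e^{-c(|x|^{13/4}/n)^{\vartheta}}$$
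with some $\vartheta\in(0,4/9]$. They conjectured that $\vartheta=4/9$ is the correct value [3, Remark 1.5].

For $d=3$, Angel, Croydon, Hernández-Torres and Shiraishi [1] obtained the on-diagonal and exit-time exponents. They left averaged off-diagonal bounds, and the resulting displacement estimates, as an open problem [1, Remark 1.8]. Shiraishi and Watanabe [11] then showed that the volume and the quenched on-diagonal kernel have log-logarithmic fluctuations.

Croydon, Shiraishi and Watanabe [6] proved an analogue of the conjecture for the walk on a single high-dimensional loop-erased path. The almost sure results of [1, 4] identify the power $n^{1/w}$ in the displacement of $X$, but not the exact correction to it.

### New results

**Theorem 1.** *Let $d\in\{2,3\}$. For all $x\in\mathbb Z^d$ and $n\ge\|x\|_1\vee1$,*
$$c\,n^{-d/w}e^{-C\Phi(|x|,n)}\le\mathbf E\tilde p_n(0,x)\le C\,n^{-d/w}e^{-c\Phi(|x|,n)}.$$
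*The upper bound holds for all $n\ge1$.*

The upper bound for $d=2$ is the conjecture of [3]. Both off-diagonal bounds are new for $d=3$.

**Theorem 2.** *Let $d\in\{2,3\}$.*

*(a) For every $p>0$, $\ \mathbb E|X_n|^p\asymp n^{p/w}$ and $\mathbb E\,d_{\mathcal U}(0,X_n)^p\asymp n^{p\beta/w}$, with constants depending on $p$.*

*(b) $\mathbb P$-almost surely,*
$$c\le\limsup_{n\to\infty}\frac{|X_n|}{n^{1/w}(\log\log n)^{1-1/w}}\le C.$$

Part (a) is known for $d=2$ [3] and new for $d=3$. Part (b) is new in both dimensions.

### Method

We start from the idea of Shiraishi and Watanabe [11, Section 3], which develops a planar construction in [3]. A branch forced through a chain of $N$ boxes of side $m$ has length of order $Nm^\beta$, much less than the typical $(Nm)^\beta$. The walk should then cross it in time $Nm^w$ with probability $e^{-CN}$. Solving $Nm=|x|$ and $Nm^w=n$ gives $N=\Phi(|x|,n)$.

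Two further things are needed. First, the chain must have probability at least $e^{-CN}$, whereas the bound in [11] is $e^{-CN\log N}$. Second, we must show that no other configuration does better. Both follow from a mixing inequality (Theorem 3), which lets us treat separated boxes as independent up to a constant factor per box.

### Inputs

Besides standard facts on random walks, electrical networks and spanning trees [8, 9], Theorem 1 uses two published estimates. For all $r,\lambda>0$,
$$\mathbf P\big(\#B(0,r)<\lambda^{-1}r^{d/\beta}\big)\le Ce^{-c\lambda^a},\tag{1}$$
$$\mathbf P\big(B(0,r)\not\subset\Lambda(0,\lambda r^{1/\beta})\big)\le Ce^{-c\lambda^a}.\tag{2}$$
For $d=2$ these are [4, Theorems 1.2 and 1.1(a)], combined with Lawler's result [7] that the growth function used there is comparable to $r^{5/4}$. For $d=3$ they are [1, Theorem 1.6 and Proposition 6.1]. The cases $r<1$ and $\lambda<1$ are trivial.

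We write $\mathcal E(f)=\sum(f(y)-f(y'))^2$, summed over the edges $\{y,y'\}$ of $\mathcal U$. An *edge of* a vertex set is a lattice edge with both ends in that set.

## 2. A mixing inequality

In this section $d\ge2$ is arbitrary, and $\mathbf P$ is the limit of the uniform spanning tree measures on large boxes.

Let $m\ge1$ be an integer. Call a finite connected multigraph $G$ an *$m$-extension* if it contains the lattice box $\Lambda(0,5m)$ as a subgraph, and none of its other edges is incident to $\Lambda(0,5m-1)$. Let $O$ be the set of these other edges. Let $T$ be the uniform spanning tree of $G$, with law $\mathbf P_G$.

**Theorem 3.** *There is $C_0=C_0(d)$ such that, for every $m$, every $m$-extension $G$, every event $F$ depending on the edges of $\Lambda(0,m)$, and every possible value $\eta$ of $T\cap O$,*
$$C_0^{-1}\mathbf P(F)\le\mathbf P_G(F\mid T\cap O=\eta)\le C_0\mathbf P(F).$$
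*Consequently, if $F'$ does not depend on the edges of $\Lambda(0,5m)$, then*
$$C_0^{-1}\mathbf P(F)\mathbf P(F')\le\mathbf P(F\cap F')\le C_0\mathbf P(F)\mathbf P(F').\tag{3}$$

Inequalities of this form are familiar for critical planar random-cluster models, where they come from positive association and crossing estimates. Our proof is linear algebra.

*Proof.* **Step 1: two spaces of harmonic functions.** Let $\mathcal A$ be the lattice graph induced on $\{2m\le|y|\le5m\}$. Put $\partial_1=\{|y|=2m\}$ and $\partial_2=\{|y|=5m\}$. Give the functions on $\mathcal A$, modulo constants, the inner product
$$\langle f,g\rangle=\sum_{e\in\mathcal A}\nabla f(e)\nabla g(e).$$
Let $H_i$ consist of the $f$ with $\langle f,h\rangle=0$ for every $h$ vanishing on $\partial_i$. Such an $f$ is harmonic, in the usual lattice sense, on $\{2m<|y|<5m\}$.

Let $\chi$ equal $1$ for $|y|\le3m$, equal $0$ for $|y|\ge4m$, and be linear in $|y|$ in between.

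**Step 2: the angle between $H_1$ and $H_2$ is bounded below.** Let $f\in H_1$ and $g\in H_2$, and normalize $f$ to have mean zero. The graph $\mathcal A$ is a connected union of $2d$ rectangular boxes, whose sides and nonempty overlaps have dimensions comparable to $m$. It therefore satisfies the Poincaré inequality $\sum f^2\le Cm^2\|f\|^2$. Hence $\|\chi f\|\le C\|f\|$.

Since $(1-\chi)f$ vanishes on $\partial_1$ and $\chi f$ vanishes on $\partial_2$,
$$\|f\|^2=\langle f,\chi f\rangle=\langle f-g,\chi f\rangle\le C\|f-g\|\,\|f\|.$$
Thus the distance from $f$ to $H_2$ is at least $c\|f\|$. So there is $\sigma=\sigma(d)<1$ with
$$|\langle f,g\rangle|\le\sigma\|f\|\,\|g\|\qquad(f\in H_1,\ g\in H_2).\tag{4}$$

**Step 3: the pairing has bounded Hilbert–Schmidt norm.** Now normalize $f$ and $g$ to vanish at a fixed point of the shell $\mathcal S=\{3m\le|y|\le4m\}$. Write $\bar f(e)$ for the average of $f$ at the two ends of $e$. The product rule $\nabla(\chi f)=\bar\chi\nabla f+\bar f\nabla\chi$ gives
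$$\langle f,g\rangle=\langle f,\chi g\rangle-\langle\chi f,g\rangle=\sum_{e\in\mathcal S}\nabla\chi(e)\big[\bar g(e)\nabla f(e)-\bar f(e)\nabla g(e)\big].\tag{5}$$

Let $e$ be an edge of $\mathcal S$. If $m\ge10$, the discrete partial derivatives of $f$ are harmonic within distance $m/2$ of $e$. The mean value inequality then gives
$$|\nabla f(e)|\le Cm^{-d/2}\|f\|.$$
For $m<10$ this bound is trivial. Since $\mathcal S$ is connected with graph diameter at most $Cm$, we also have $|\bar f(e)|\le Cm^{1-d/2}\|f\|$. The same bounds hold for $g$, and $|\nabla\chi|\le1/m$.

So (5) expresses the pairing on $H_1\times H_2$ as a sum of at most $Cm^d$ rank-one bilinear forms, each of norm at most $Cm^{-d}$.

Let $M$ be the matrix of inner products between an orthonormal family in $H_1$ and one in $H_2$. We have just shown that $\|M\|_{\rm HS}\le C$. By (4), all singular values of $M$ are at most $\sigma$. Using $\log(1-u)\ge-u/(1-u)$, we get
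$$c_0\le\det(I-MM^{\mathsf T})\le1,\qquad c_0=c_0(d)>0.\tag{6}$$

**Step 4: counting trees.** Let $\mathsf t(\cdot)$ denote the number of spanning trees. Take pairs $(a_i,b_i)$, $1\le i\le k$, of vertices of $\mathcal A$ that form a forest when viewed as edges. Define $f_i$ by $\langle f_i,h\rangle=h(a_i)-h(b_i)$ for all $h$. The $f_i$ are linearly independent, and
$$\mathsf t(\mathcal A\text{ with each }a_i\text{ identified with }b_i)=\mathsf t(\mathcal A)\det\big(\langle f_i,f_j\rangle\big)_{i,j}.\tag{7}$$
This is a form of the transfer current theorem [5]. To verify it, add the edges $a_ib_i$ with conductance $\xi$. By the matrix-tree theorem and the matrix determinant lemma, the weighted number of trees is $\mathsf t(\mathcal A)\det(I+\xi(\langle f_i,f_j\rangle))$. Now compare coefficients of $\xi^k$.

Let $\mathcal I$ be the set of edges incident to $\Lambda(0,2m-1)$. The edges of $G$ are partitioned into $\mathcal I$, $O$ and the edges of $\mathcal A$. Let $Z(\omega,\eta)$ count the spanning trees with $T\cap\mathcal I=\omega$ and $T\cap O=\eta$.

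Call $\omega$ *admissible* if it is a forest joining every vertex of $\Lambda(0,2m-1)$ to $\partial_1$. For other $\omega$, $Z(\omega,\eta)=0$. For admissible $\omega$, contract $\omega\cup\eta$. Then $Z(\omega,\eta)$ is the number of spanning trees of $\mathcal A$ after identifying the vertices of $\partial_1$ joined in $\omega$ and the vertices of $\partial_2$ joined in $\eta$.

Encode these identifications by a forest of pairs. The functions $f_i$ coming from $\omega$ lie in $H_1$, and those coming from $\eta$ lie in $H_2$. Let $\Delta_1(\omega)$ and $\Delta_2(\eta)$ be the Gram determinants of the two families. Orthonormalizing each family separately in (7) gives
$$Z(\omega,\eta)=\mathsf t(\mathcal A)\,\Delta_1(\omega)\,\Delta_2(\eta)\,\det(I-MM^{\mathsf T}),$$
with $M$ as in (6).

Hence the conditional law of $T\cap\mathcal I$ given $\eta$ lies between $c_0\nu$ and $c_0^{-1}\nu$, where $\nu$ is the probability measure on admissible $\omega$ proportional to $\Delta_1$. The measure $\nu$ depends on neither $G$ nor $\eta$. Averaging over $\eta$ and letting $G$ run through large boxes gives the same bounds for $\mathbf P$. This proves the first assertion with $C_0=c_0^{-2}$.

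The same limit gives (3) for cylinder events $F'$. The general case follows by the monotone class theorem. ∎

We will use the following consequence of (3), translation invariance and induction. Let $s\ge1$ be an integer. If $F_i$ depends on the edges of $\Lambda(z_i,5s)$, and $|z_i-z_j|\ge31s$ for $i\ne j$, then
$$\mathbf P\Big(\bigcap_iF_i\Big)\le\prod_i\big(C_0\mathbf P(F_i)\big).\tag{8}$$

## 3. Good boxes

From now on $d\in\{2,3\}$. Let $s\ge1$ be an integer, let $\lambda\ge2$, and put $r=\lfloor s^\beta/\lambda\rfloor$. Say that $(z,s)$ is *$\lambda$-good* if every $y\in\Lambda(z,3s)$ satisfies
$$B(y,8r)\subset\Lambda(y,s)\qquad\text{and}\qquad\#B(y,r)\ge\lambda^{-4}s^d.\tag{9}$$
This event depends only on the edges of $\Lambda(z,5s)$. It always holds when $s=1$.

**Lemma 4.** *For every $p>0$, $\ \mathbf P((z,s)\text{ is not }\lambda\text{-good})\le C_p\lambda^{-p}$.*

*Proof.* We first make (1) and (2) uniform in the centre. Fix $t>0$ and $\kappa\ge1$, and put
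$$r_k=2^{-k}t^\beta,\qquad s_k=2^{-k/2}\kappa t,\qquad v_k=8^{-k}\kappa^{-1}t^d.$$
Call $y$ *$k$-regular* if $B(y,r_k)\subset\Lambda(y,s_k)$ and $\#B(y,r_k)\ge v_k$. Every vertex is $k$-regular for large $k$.

Suppose $y\in\Lambda(0,\kappa t)$ is not $0$-regular. Then for some $k\ge0$ it is $(k+1)$-regular but not $k$-regular. The ball $B(y,r_{k+1})$ has at least $v_{k+1}$ points, all in $\Lambda(0,2\kappa t)$. Each of its points $y'$ satisfies
$$\#B(y',r_{k+1})<v_k\qquad\text{or}\qquad B(y',2r_k)\not\subset\Lambda(y',s_k-s_{k+1}).$$
Let $b=\min(3-d/\beta,\ 1/\beta-1/2)>0$. By (1) and (2), a fixed $y'$ has this property with probability at most $C\exp(-c(\kappa2^{bk})^a)$. Markov's inequality gives
$$\mathbf P\big(\text{some }y\in\Lambda(0,\kappa t)\text{ is not }0\text{-regular}\big)\le C\sum_{k\ge0}\kappa^{d+1}8^ke^{-c(\kappa2^{bk})^a}\le C_p\kappa^{-p}.$$
Here we counted lattice points assuming $t\ge1$. For $t<1$, every vertex is $0$-regular.

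We may assume $\lambda\ge8$. For the first condition in (9), take $t^\beta=8s^\beta/\lambda$ and $\kappa=(\lambda/8)^{1/\beta}$. For the second, take $t^\beta=s^\beta/\lambda$ and $\kappa=\lambda$, and note that $1+d/\beta\le4$. In both cases $\kappa t\ge s$, so a bounded number of translates of $\Lambda(0,\kappa t)$ cover $\Lambda(z,3s)$. ∎

Given nonnegative weights $\ell$ on the edges of $\mathcal U$, the *$\ell$-length* of a path is the sum of the weights of its edges. Write $\operatorname{dist}_\ell$ for the resulting distance.

**Lemma 5.** *Suppose $(z,s)$ is $\lambda$-good.*

*(a) Every simple path in $\mathcal U$ has at most $C\lambda^4s^\beta$ vertices in $\Lambda(z,3s)$.*

*(b) There are weights $\ell$ with $\sum_e\ell(e)^2\le C_1\lambda^9s^{2-\beta}$ such that every simple path in $\mathcal U$ from $\Lambda(z,s)$ to $\Lambda(z,2s)^c$ has $\ell$-length at least $s$. Here $C_1\ge1$ depends only on $d$.*

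*(c) Suppose $(z,s)$ is also $\lambda'$-good, where $\lambda'=2C_1\lambda^9$. Let $\tau$ be the exit time of $X$ from $\Lambda(z,2s)$. Then there is $c_\lambda>0$, depending only on $d$ and $\lambda$, such that*
$$E_ye^{-\tau/s^w}\le e^{-c_\lambda}\qquad\text{for all }y\in\Lambda(z,s).$$

*Proof.* Let $Y\subset\Lambda(z,3s)$ be a maximal set whose pairwise tree distances exceed $2r$. The balls $B(y,r)$, $y\in Y$, are disjoint and lie in $\Lambda(z,4s)$. So $\#Y\le C\lambda^4$ by (9). By maximality, the balls $B(y,2r)$ cover $\Lambda(z,3s)$.

(a) A simple path in a tree meets a ball of radius $2r$ in at most $4r+1$ vertices.

(b) Let $S$ be the set of edges on the paths $\gamma(y,y')$ with $y,y'\in Y$ and $d_{\mathcal U}(y,y')\le12r+1$. Put $\ell=\frac{s}{4r+1}\mathbf 1_S$. Since $4r+1\ge s^\beta/\lambda$,
$$\sum\ell^2\le(\#Y)^2\,\frac{(12r+1)s^2}{(4r+1)^2}\le C_1\lambda^9s^{2-\beta}.$$

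Take a simple path $v_0,v_1,\dots$ from $\Lambda(z,s)$, stopped on leaving $\Lambda(z,2s)$. By (9) it has at least $8r+1$ edges. Choose $y,y'\in Y$ within tree distance $2r$ of $v_0$ and $v_{8r+1}$ respectively. Then $\gamma(y,y')$ has length at most $12r+1$. It contains all but at most $4r$ of the edges of $\gamma(v_0,v_{8r+1})$. So our path uses at least $4r+1$ edges of $S$.

(c) Let $g(y,y')=\sum_nP_y(X_n=y',\,n<\tau)/\mu(y')$. Then $g(y,y)$ is the effective resistance in $\mathcal U$ from $y$ to $\Lambda(z,2s)^c$. The function $g(y,\cdot)$ is the potential of a unit current. It is therefore maximal at $y$, and changes by at most $1$ across each edge.

For $y\in\Lambda(z,s)$, the test function $(1-\operatorname{dist}_\ell(y,\cdot)/s)_+$ gives
$$g(y,y)\ge s^2\Big/\sum\ell^2\ge2s^\beta/\lambda'.$$
Hence $g(y,\cdot)\ge s^\beta/\lambda'$ on $B(y,s^\beta/\lambda')$. By (9) for $\lambda'$, it follows that $E_y\tau\ge(\lambda')^{-5}s^w$.

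By (a), $g(y',y')\le C\lambda^4s^\beta$ for every $y'\in\Lambda(z,2s)$. So $E_{y'}\tau\le C\lambda^4s^w$, and the Markov property gives $E_y\tau^2\le C\lambda^8s^{2w}$. By the Paley–Zygmund inequality, $P_y(\tau\ge\delta s^w)\ge\delta$ for some $\delta=\delta(\lambda)>0$. This proves (c). ∎

## 4. The upper bound

Let $\tau_R=\min\{n:|X_n|>R\}$.

**Proposition 6.** *For all $R>0$ and $n\ge1$, $\ \mathbb P(\tau_R\le n)\le Ce^{-c\Phi(R,n)}$.*

*Proof.* Let $m$ be a positive integer with $m\le R/10$, and put $k=\lfloor R/(10m)\rfloor$. Call a site $z\in m\mathbb Z^d$ *slow* if $(z,m)$ is both $\lambda$-good and $\lambda'$-good. By Lemma 4, a site fails to be slow with probability at most $\varepsilon=C/\lambda$.

Declare two sites adjacent if their distance is at most $3m$. Let $\Omega$ be the event that every self-avoiding path of $k$ sites starting at $0$ contains at least $k/2$ slow sites. Among any $j$ sites, at least $j/31^d$ are congruent modulo $31m\mathbb Z^d$. So (8) and a union bound give
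$$\mathbf P(\Omega^c)\le(2\cdot7^d)^k(C_0\varepsilon)^{k/(2\cdot31^d)}\le e^{-k},$$
once $\lambda$ is a sufficiently large constant. Fix such a $\lambda$.

Put $\sigma_0=0$. Given $\sigma_j$, let $z_j$ be the site with $X_{\sigma_j}\in z_j+[0,m)^d$, and let $\sigma_{j+1}$ be the next exit time from $\Lambda(z_j,2m)$. Then $|z_{j+1}-z_j|\le3m$. Let $J$ be the first index with $|z_J|\ge3km$. For $j\le J$, the box $\Lambda(z_j,2m)$ lies in $\Lambda(0,8km)$. Hence $\sigma_{J+1}\le\tau_R$.

The loop erasure of $z_0,\dots,z_J$ has at least $k$ sites. So on $\Omega$, the site $z_j$ is slow for at least $k/2$ indices $j\le J$. Apply the strong Markov property and Lemma 5(c) at the first $\lceil k/2\rceil$ times $\sigma_j$ for which $z_j$ is slow. This gives $E_0e^{-\tau_R/m^w}\le e^{-c_\lambda k/2}$ on $\Omega$. Therefore
$$\mathbb P(\tau_R\le n)\le e^{-k}+\exp\big(n/m^w-c_\lambda k/2\big).\tag{10}$$

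We may assume $n>R$, since otherwise the probability is zero. Take $m=\lceil L(n/R)^{1/(w-1)}\rceil$, where $L\ge1$ is a constant with $L^{1-w}\le c_\lambda/80$. Then
$$R/m\ge\Phi(R,n)/(2L),\qquad n/m^w\le c_\lambda R/(80m).$$
If $R<10m$, then $\Phi(R,n)\le20L$ and the claim is trivial. Otherwise $k\ge R/(20m)$, and (10) proves it. ∎

**Proof of the upper bound in Theorem 1.** We use the resistance estimate for heat kernels, as in [2]. Put $q=\tilde p_n(0,\cdot)$. By the spectral theorem, $p_j(0,0)=\int_{-1}^1\xi^j\,d\pi(\xi)$ for a positive measure $\pi$. Since $\mathcal U$ is bipartite, $q(0)=\frac12\int\xi^{2\lceil n/2\rceil}d\pi$. Using $u^j(1-u)\le1/(j+1)$ on $[0,1]$, we obtain
$$\mathcal E(q)=\tfrac14\int\xi^{2n}(1+\xi)^2(1-\xi)\,d\pi\le\tfrac12\int\xi^{2n}(1-\xi^2)\,d\pi\le\frac{2q(0)}n.$$

Also $|q(x)-q(y)|^2\le d_{\mathcal U}(x,y)\,\mathcal E(q)$. Comparing $q(x)$ with the minimum of $q$ on $B(x,r)$ gives, for every $r>0$,
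$$q(x)\le\frac{Q}{\#B(x,r)}+\Big(\frac{2r\,q(0)}n\Big)^{1/2},\qquad Q=\sum_{y\in B(x,r)}q(y)\mu(y)\le1.\tag{11}$$

Put $t=n^{1/w}$ and $\Phi=\Phi(|x|,n)$. By (1), $\mathbf E[(\#B(x,r))^{-2}]\le Cr^{-2d/\beta}$ for all $r>0$. For $x=0$, (11) implies $q(0)\le2/\#B(0,r)+2r/n$. Taking $r=t^\beta$ gives $\mathbf Eq(0)\le Ct^{-d}$.

For general $x$, take $r=(\varepsilon t)^\beta$ with $0<\varepsilon\le1$. By (11) and Cauchy–Schwarz,
$$\mathbf Eq(x)\le Ct^{-d}\big(\varepsilon^{-d}(\mathbf EQ)^{1/2}+\varepsilon^{\beta/2}\big).\tag{12}$$
If $\Phi\le1$, take $\varepsilon=1$. Otherwise $|x|\ge t$, and (2) and Proposition 6 give
$$\mathbf EQ\le\mathbf P\big(B(x,r)\not\subset\Lambda(x,|x|/2)\big)+\mathbb P(\tau_{|x|/3}\le n+1)\le C\varepsilon^{2d+2}+Ce^{-c\Phi}.$$
Choose $\varepsilon$ with $\varepsilon^{2d+2}=e^{-c\Phi}$. Then (12) is at most $Ct^{-d}(\varepsilon+\varepsilon^{\beta/2})$, as required. ∎

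## 5. Forced corridors and the lower bound

Let $m\ge1$ be a power of two, let $x\in\mathbb Z^d$, and put $N=\lfloor|x|/m\rfloor+1$. Choose lattice points $z_0=0,z_1,\dots,z_N=x$ with $|z_{i+1}-z_i|\le m$ and $|z_i|\le|x|$. Define the corridors
$$D=\bigcup_i\Lambda(z_i,5m),\qquad D^+=\bigcup_i\Lambda(z_i,11m).$$

**Lemma 7.** $\mathbf P(\gamma(0,x)\subset D)\ge e^{-C_2N}$ *for a constant $C_2$.*

*Proof.* Let $G$ be obtained from $\mathbb Z^d$ by identifying all vertices outside $D$ to a single root and deleting loops. It is an $m$-extension. For $y\in D$, let $u(y)$ be the $\mathbf P_G$-probability that the tree path from $0$ to $y$ avoids the root. Put $u=0$ outside $D$.

On the edges of $D$, the wired measure $\mathbf P_G$ is stochastically dominated by $\mathbf P$. This is a standard consequence of the Feder–Mihail theorem; see [9, Chapters 4 and 10]. Being connected inside $D$ is an increasing event, so $\mathbf P(\gamma(0,x)\subset D)\ge u(x)$.

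Run Wilson's algorithm on $G$, first from $0$ and then from $y$. Given the first branch, the conditional probability defining $u(y)$ is the probability that lattice random walk from $y$ hits this branch before leaving $D$. This is superharmonic in $y\in D$. Hence so is its average $u$.

By Lemma 4, $(0,m)$ is $\lambda$-good with probability at least $1/2$ for some constant $\lambda$. On that event, at least $\lambda^{-4}m^d$ vertices are joined to $0$ inside $\Lambda(0,m)$. Theorem 3 transfers this estimate to $G$:
$$\sum_{y\in\Lambda(0,m)}u(y)\ge C_0^{-1}\sum_{y\in\Lambda(0,m)}\mathbf P\big(\gamma(0,y)\subset\Lambda(0,m)\big)\ge cm^d.$$

A nonnegative superharmonic function on $\Lambda(z,5m)$ satisfies the weak Harnack inequality
$$\min_{\Lambda(z,2m)}u\ge cm^{-d}\sum_{\Lambda(z,m)}u.$$
Indeed, for a suitable $j\asymp m^2$, lattice random walk started in $\Lambda(z,2m)$ and killed outside $\Lambda(z,5m)$ is at any given point of $\Lambda(z,m)$ at time $j$ or $j+1$ with probability at least $cm^{-d}$.

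Since $\Lambda(z_{i+1},m)\subset\Lambda(z_i,2m)$, iteration gives $u(x)\ge c^{N+1}$. ∎

The next step controls the length of the forced branch and the rate at which the walk escapes from it. We do not condition on the event of Lemma 7. Instead we show that the required bounds fail with probability even smaller than $e^{-C_2N}$.

**Proposition 8.** *There is a constant $K\ge2$ such that, with probability at least $e^{-KN}$, both of the following hold.*

*(i) $\gamma(0,x)\subset D$ and $d_{\mathcal U}(0,x)\le KNm^\beta$.*

*(ii) There is $\varphi:\mathbb Z^d\to[0,1]$ with $\varphi=1$ on $D$, $\varphi=0$ off $D^+$, and $\mathcal E(\varphi)\le KNm^{-\beta}$.*

*Proof.* Let $W$ be the union of the cubes $z+[0,m)^d$, $z\in m\mathbb Z^d$, that meet $D^+$. There are at most $CN$ of them. For $0\le k\le\log_2m$, divide $W$ into *level-$k$ cubes* $z+[0,s)^d$, where $s=2^{-k}m$ and $z\in s\mathbb Z^d$. Call such a cube *good* if $(z,s)$ is $\lambda_k$-good, where $\lambda_k=2^{1+k/30}$, and *bad* otherwise. Let $Z_k$ be the number of bad level-$k$ cubes.

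**Few cubes are bad.** There are at most $CN2^{dk}$ cubes at level $k$. By Lemma 4, each is bad with probability at most $C2^{-dk}$. Split them into $J=31^d$ classes according to $z$ modulo $31s\mathbb Z^d$. If $Z'$ counts the bad cubes in one class, then expanding the product and using (8) gives
$$\mathbf Ee^{JZ'}=\mathbf E\prod_{Q}\big(1+(e^J-1)\mathbf 1_{\{Q\text{ bad}\}}\big)\le(1+C2^{-dk})^{CN2^{dk}}\le e^{CN}.$$
Hölder's inequality yields $\mathbf Ee^{Z_k}\le e^{CN}$, uniformly in $k$.

Put $Z=\sum_k2^{-k/30}Z_k$. The weights are summable, so convexity gives $\mathbf Ee^{cZ}\le e^{CN}$. Hence
$$\mathbf P(Z>C_3N)\le\tfrac12e^{-C_2N}$$
for a large constant $C_3$. By Lemma 7, with probability at least $\frac12e^{-C_2N}$ we have both $\gamma(0,x)\subset D$ and $Z\le C_3N$. We work on this event.

Let $\mathcal Q$ be the collection of good cubes all of whose strict ancestors are bad. Unit cubes are good, so $\mathcal Q$ partitions $W$. It has at most $CN$ members at level $0$, and at most $2^dZ_{k-1}$ at level $k\ge1$. Writing $k(Q)$ for the level of $Q$, we get
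$$\sum_{Q\in\mathcal Q}2^{-k(Q)/30}\le CN.\tag{13}$$
Since $1<\beta\le5/3$, the side length $s=2^{-k}m$ satisfies
$$\lambda_k^4s^\beta\le C2^{-k/30}m^\beta,\qquad\lambda_k^9s^{2-\beta}\le C2^{-k/30}m^{2-\beta}.\tag{14}$$

**Proof of (i).** Sum Lemma 5(a) over $\mathcal Q$ and use (13) and (14). This gives $d_{\mathcal U}(0,x)\le CNm^\beta$.

**Proof of (ii).** Let $\ell_Q$ be the weights from Lemma 5(b), and put $\ell=\max_{Q\in\mathcal Q}\ell_Q$. By (13) and (14), $\sum\ell^2\le CNm^{2-\beta}$.

Take a simple path in $\mathcal U$ from $D$, stopped on leaving $D^+$. Its endpoints are more than $6m$ apart. Cut it into consecutive pieces as follows: if a piece starts in the cube $z+[0,s)^d\in\mathcal Q$, end it on leaving $\Lambda(z,2s)$.

A completed piece has displacement at most $3s$ and $\ell$-length at least $s$. The last piece may be incomplete, and has displacement at most $3m$. The completed pieces therefore have total displacement at least $3m$, and total $\ell$-length at least $m$.

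So $\varphi=(1-\operatorname{dist}_\ell(\cdot,D)/m)_+$ equals $1$ on $D$ and vanishes off $D^+$. It satisfies $\mathcal E(\varphi)\le m^{-2}\sum\ell^2\le CNm^{-\beta}$. ∎

Let $T_x=\min\{n\ge0:X_n=x\}$. The next lemma is deterministic. Its proof is a discrete form of Moser's logarithmic energy estimate.

**Lemma 9.** *There is a constant $K'$ with the following property. If (ii) holds, $\gamma(y,x)\subset D$ and $d_{\mathcal U}(y,x)\le2KNm^\beta$, then*
$$P_y(T_x\le K'Nm^w)\ge e^{-K'N}.$$

*Proof.* Put $\theta=m^{-w}\le1$ and $h(v)=E_ve^{-\theta T_x}\in(0,1]$. For $v\ne x$, the mean of $h$ over the tree neighbours of $v$ is $e^\theta h(v)$. Also $h(x)=1$. So for every $v$,
$$\sum_{v'\sim v}\Big(\frac{h(v')}{h(v)}-1\Big)\le2\theta\mu(v).$$

Multiply by $\varphi(v)^2$ and sum over $v$. With $\xi=h(v')/h(v)$, the tree edge $\{v,v'\}$ contributes
$$\varphi(v)^2(\xi-1)+\varphi(v')^2(\xi^{-1}-1)\ge-(\varphi(v)-\varphi(v'))^2.$$
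On $\gamma(y,x)$ we have $\varphi=1$, and the contribution is $\xi+\xi^{-1}-2\ge(\log\xi)^2$. Therefore
$$\sum_{e\in\gamma(y,x)}|\nabla\log h(e)|^2\le\mathcal E(\varphi)+2\theta\mu(D^+)\le CNm^{-\beta}.$$

By Cauchy–Schwarz, $-\log h(y)\le(2KNm^\beta\cdot CNm^{-\beta})^{1/2}=C_4N$. Take $K'=C_4+1$. Then
$$P_y(T_x\le K'Nm^w)\ge e^{-C_4N}-e^{-K'N}\ge e^{-K'N}.\qquad∎$$

**Proof of the lower bound in Theorem 1.** Write $\Phi=\Phi(|x|,n)$.

*Case 1: $n\ge K'(|x|+1)$.* Let $m$ be the largest power of two with $K'Nm^w\le n$, where $N=\lfloor|x|/m\rfloor+1$. The value $m=1$ satisfies this inequality. Maximality gives $n\le CNm^w$. If $N\ge2$, then $|x|\ge Nm/2$, so $\Phi\ge cN$. In all cases $N\le C(1+\Phi)$.

Put $R=LNn^{1/w}$ with $L\ge1$, so that $\Phi(R,n)\ge LN$. By Proposition 6, translation invariance and Markov's inequality, a large constant $L$ gives
$$\mathbf P\big(P_x(X_n\in\Lambda(x,R))<\tfrac12\big)\le\tfrac12e^{-KN}.$$
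Outside this event, Cauchy–Schwarz gives
$$p_{2n}(x,x)\ge\frac1{4\mu(\Lambda(x,R))}\ge cN^{-d}n^{-d/w}.$$

Since $p_{2j}(x,x)$ is nonincreasing in $j$,
$$\tilde p_n(0,x)\ge\sum_{j\le n}P_0(T_x=j)\,\tilde p_{n-j}(x,x)\ge\tfrac12P_0(T_x\le n)\,p_{2n}(x,x).$$
Proposition 8 and Lemma 9 now give
$$\mathbf E\tilde p_n(0,x)\ge cN^{-d}e^{-(K+K')N}n^{-d/w}\ge cn^{-d/w}e^{-C\Phi}.$$

*Case 2: $\|x\|_1\vee1\le n<K'(|x|+1)$.* Here $n\le C(1+\Phi)$. Fix a shortest lattice path from $0$ to $x$. Wilson's algorithm in large boxes, rooted at $x$, shows that $\mathcal U$ contains it with probability at least $(2d)^{-n}$. On that event there is a walk in $\mathcal U$ from $0$ to $x$ of length $n$ or $n+1$. So $\tilde p_n(0,x)\ge\frac12(2d)^{-n-2}$, and
$$\mathbf E\tilde p_n(0,x)\ge e^{-Cn}\ge cn^{-d/w}e^{-C\Phi}.\qquad∎$$

## 6. Displacement of the walk

**Proof of Theorem 2(a).** Put $t=n^{1/w}$. For $\lambda\ge2$ let $s=\lceil\lambda t\rceil$. By Proposition 6 and Lemma 4, outside an event of probability at most $C_{p'}\lambda^{-p'}$, we have $\tau_s>n$ and $(0,s)$ is $\lambda$-good. Here $p'$ is arbitrary.

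In that case $|X_n|\le2\lambda t$. The path $\gamma(0,X_n)$ lies in the range of the walk up to time $n$, so Lemma 5(a) gives $d_{\mathcal U}(0,X_n)\le C\lambda^6t^\beta$. Integrating these tail bounds proves both upper bounds.

Theorem 1 gives $\mathbb P(X_n=x)\le Ct^{-d}$. So $\mathbb P(|X_n|>\varepsilon t)\ge1/2$ for a small constant $\varepsilon$ and all large $n$. By (2), for a small constant $\delta$ we have $B(0,\delta t^\beta)\subset\Lambda(0,\varepsilon t)$ with probability at least $3/4$. This proves both lower bounds for large $n$. For the finitely many remaining $n\ge1$, use $\mathbb P(X_n\ne0)>0$. ∎

Part (b) needs one more known estimate. For $s,\lambda\ge1$ and $y\in\Lambda(0,2s)$,
$$\mathbf P\big(\gamma(0,y)\not\subset\Lambda(0,\lambda s)\big)\le C\lambda^{-a}.\tag{15}$$
For $d=2$ this is [4, Lemma 2.6].

For $d=3$, use Wilson's algorithm rooted at infinity, first from $0$ and then from $y$. The hittability estimate of Sapozhnikov and Shiraishi [10, Section 3] says that the second walk hits the first branch before leaving $\Lambda(0,\lambda^{1/2}s)$, except with probability $C\lambda^{-a}$. The first walk returns to that box after leaving $\Lambda(0,\lambda s)$ with probability at most $C\lambda^{-1/2}$. Outside these two exceptional events, $\gamma(0,y)\subset\Lambda(0,\lambda s)$.

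**Proof of Theorem 2(b).** Let $\psi(n)=n^{1/w}(\log\log n)^{1-1/w}$. For $L\ge1$ we have $\Phi(L\psi(n),n)\ge L\log\log n$. Proposition 6 and the Borel–Cantelli lemma along $n=2^j$ give the upper bound.

For the lower bound we force corridors at well-separated scales, as in [3, 11]. For large $k$, set
$$m_k=2^{k^2},\qquad N_k=\Big\lfloor\frac{\log k}{K+K'}\Big\rfloor,\qquad x_k=\big((N_k-1)m_k,0,\dots,0\big),$$
$$\rho_k=km_k,\qquad n_k=\lceil2K'N_km_k^w\rceil.$$
Let $D_k$ and $D_k^+$ be the corridors for $(m_k,x_k)$. For large $k$,
$$\Lambda(0,5\rho_{k-1})\subset D_k\subset D_k^+\subset\Lambda(0,\rho_k-1),$$
$$n_k-n_{k-1}\ge K'N_km_k^w,\qquad \psi(n_k)\asymp|x_k|=o(\rho_k).$$

**Step 1: enough corridors occur.** Let $F_k$ be the event that (ii) holds for $(m_k,x_k)$, and that some path of $\mathcal U$ in $D_k$, of length at most $KN_km_k^\beta$, joins $x_k$ to $\Lambda(0,5\rho_{k-1})$. By Proposition 8, $\mathbf P(F_k)\ge e^{-KN_k}$.

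Let $\mathcal G_k$ be the $\sigma$-field generated by the edges of $\Lambda(0,\rho_k)$. Then $F_k\in\mathcal G_k$. Moreover, $F_k$ does not depend on the edges of $\Lambda(0,5\rho_{k-1})$, because $\varphi$ is constant on that box and the path can be stopped on reaching it. By (3),
$$\mathbf E\big[e^{-K'N_k}\mathbf 1_{F_k}\mid\mathcal G_{k-1}\big]\ge C_0^{-1}e^{-(K+K')N_k}\ge\frac1{C_0k}.$$
The conditional Borel–Cantelli lemma for adapted $[0,1]$-valued variables gives
$$\sum_ke^{-K'N_k}\mathbf 1_{F_k}=\infty\qquad\mathbf P\text{-a.s.}\tag{16}$$

**Step 2: the inner box is joined to the origin by short paths.** We claim that almost surely, for all large $k$,
$$\gamma(0,y)\subset D_k\quad\text{and}\quad d_{\mathcal U}(0,y)\le m_k^\beta\qquad\text{for all }y\in\Lambda(0,5\rho_{k-1}).\tag{17}$$

Put $s=5\rho_{k-1}$ and $s'=2^{-k}m_k$, so that $s'/s\ge c2^k/k$. By Lemma 4 and Borel–Cantelli, $(0,s)$ and $(0,s')$ are almost surely $k$-good for all large $k$.

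Suppose $(0,s)$ is $k$-good and $\gamma(0,y)\not\subset\Lambda(0,s')$ for some $y\in\Lambda(0,s)$. The ball $B(y,s^\beta/k)$ is connected, lies in $\Lambda(0,2s)$, and has at least $k^{-4}s^d$ points. Each of its points $y'$ therefore also satisfies $\gamma(0,y')\not\subset\Lambda(0,s')$. By (15) and Markov's inequality, this has probability at most $Ck^4(k2^{-k})^a$, which is summable.

So eventually all the paths in (17) lie in $\Lambda(0,s')\subset D_k$. By Lemma 5(a), their lengths are at most $Ck^4(s')^\beta\le m_k^\beta$. This proves (17).

**Step 3: the walk crosses infinitely many corridors.** Fix a tree for which (16) and (17) hold, and for which the upper bound in (b) holds $P_0$-almost surely. Then almost surely $|X_{n_{k-1}}|\le\rho_{k-1}$ for all large $k$.

If $k$ is large, $F_k$ holds and $|y|\le\rho_{k-1}$, then (17) gives
$$\gamma(y,x_k)\subset D_k,\qquad d_{\mathcal U}(y,x_k)\le(KN_k+2)m_k^\beta\le2KN_km_k^\beta.$$
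By Lemma 9,
$$P_0\big(X\text{ visits }x_k\text{ during }[n_{k-1},n_k]\ \big|\ X_0,\dots,X_{n_{k-1}}\big)\ge e^{-K'N_k}\mathbf 1_{F_k}\mathbf 1_{\{|X_{n_{k-1}}|\le\rho_{k-1}\}}.$$
By (16), the sum of the right side over $k$ diverges almost surely. The conditional Borel–Cantelli lemma shows that infinitely many of these visits occur. At the time $n$ of such a visit,
$$|X_n|=|x_k|\ge c\psi(n_k)\ge c\psi(n).\qquad∎$$
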